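\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Expanding polynomials modulo arbitrary integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

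\begin{abstract}
Let $P\in\ZZ[x,y]$ have degree $d\ge1$, and let $\nu_N$ be the distribution of its values modulo $N$. We determine the polynomials for which $P(A,B)$ has almost full $\nu_N$-measure whenever $A,B\subset\ZZ/N\ZZ$ are dense and $N$ has no small prime factor. They are exactly those which are not of the form $H(F_1(x)+F_2(y))$ and are not constant on any line parallel to a coordinate axis. For them we obtain the error term of Tao's theorem on almost strong expansion over finite fields (2015), with the least prime factor of $N$ in place of the size of the field. The bound does not depend on the number of prime factors of $N$ or on their multiplicities, and it has a version for general finite commutative rings. When $N$ is allowed to have small prime factors, we prove a trilinear smoothing inequality which is uniform in $N$: up to an error $O(L^{-c/d})$, the distribution of $P$ on $A\times B$ is determined by the distributions of $A$ and $B$ to moduli at most $L$. The order $1/d$ of this exponent is best possible.
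\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\in\ZZ[x,y]$ be a non-constant polynomial of degree $d$. For non-empty subsets $A,B$ of a finite commutative ring $\cR$, we put
$$P(A,B)=\{P(a,b)\mid a\in A,\ b\in B\},\qquad \alpha=|A|/|\cR|,\qquad \beta=|B|/|\cR|.$$
One would like to know which polynomials force $P(A,B)$ to be large. For finite sets of real numbers, Elekes and R\'onyai \cite{ER} showed that expansion occurs unless $P$ has the form $H(F_1(x)+F_2(y))$ or $H(F_1(x)F_2(y))$. Over finite fields the classification problem was raised by Vu \cite{Vu} and by Bukh and Tsimerman \cite{BT}. For large sets one has the following theorem of Tao.

\begin{thm}[{\cite[Theorem 3]{Tao}}]\label{thm:tao}
There is a constant $C_d$ with the following property. Let $\FF$ be a finite field of characteristic at least $C_d$. Suppose that over $\FF$ the polynomial $P$ has neither of the two forms above. Suppose also that $P$ satisfies no identity $P(F_1(v),F_2(w))=H(G(v,w))$ on a product of two affine curves over $\overline\FF$, with $F_1,F_2$ non-constant and $\deg H\ge2$. Then for all non-empty $A,B\subset\FF$,
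$$\frac{|\FF\setminus P(A,B)|}{|\FF|}\le C_d\,\frac{|\FF|^{-1/16}}{\sqrt{\alpha\beta}}.$$
\end{thm}

This conclusion is called almost strong expansion.

\begin{rem}
There is a parallel theory over $\mathbb R$. It includes the trilinear smoothing inequality of Christ \cite{Christ} and the results of Raz and Zahl \cite{RZ} and of Pham \cite{Pham} on images of products of fractal sets. For finite rings which are not fields, the results known to us concern polynomials of special shape. We mention Bourgain's sum-product theorem modulo an arbitrary integer \cite{BourgainZq}, the expanders over finite valuation rings in \cite{TTHV} and the papers cited there, and the work of Bergelson and Best \cite{BB} on the patterns $x,x+F(y)$ modulo integers with no small prime factor.
\end{rem}

This paper treats a general polynomial over the rings $\ZZ/N\ZZ$. Two adjustments are needed to pose the problem. First, a small prime $p\mid N$ prevents expansion, since $A$ and $B$ may be residue classes modulo $p$. The parameter which replaces $|\FF|$ is therefore the least prime factor $p(N)$ of $N$. Second, the values of $P$ on all of $(\ZZ/N\ZZ)^2$ need not be close to uniformly distributed when $N$ has many prime factors. We therefore measure sets of values by
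$$\nu_\cR(S)=|\cR|^{-2}\,\#\{(x,y)\in\cR^2\mid P(x,y)\in S\},$$
and we write $\nu_N$ when $\cR=\ZZ/N\ZZ$. Remark \ref{rem:count} compares $\nu_N$ with the uniform measure.

\begin{prob}\label{prob}
Find all $P$ such that $\nu_N(P(A,B))\to1$ whenever $p(N)\to\infty$ and $\alpha,\beta$ stay bounded away from zero. For these $P$, describe $P(A,B)$ when $N$ is arbitrary.
\end{prob}

The Chinese Remainder Theorem does not reduce Problem \ref{prob} to prime powers, because $A$ and $B$ need not be product sets. If one treats the primes one after another, the errors add up to $\sum_{p\mid N}p^{-1/16}$, which is not controlled by $p(N)$. In fact the answer is not the same as for prime moduli.

\begin{defn}\label{def:adm}
We call $P$ \emph{admissible} if
\begin{itemize}
\item[(i)] $P$ is not of the form $H(F_1(x)+F_2(y))$ with $H,F_1,F_2$ polynomials over $\overline\QQ$, and
\item[(ii)] $P$ is not constant on any line $x=c$ or $y=c$ with $c\in\overline\QQ$.
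\end{itemize}
\end{defn}

Condition (ii) excludes the multiplicative form $H(F_1(x)F_2(y))$. The simplest admissible polynomials include $x^2+xy+y^2$. Here and below, $C$ denotes a positive constant which depends only on $P$ and may change from line to line.

\begin{main}\label{thmA}
If $P$ is admissible, then for all $N\ge2$ and all non-empty $A,B\subset\ZZ/N\ZZ$,
$$\nu_N\big((\ZZ/N\ZZ)\setminus P(A,B)\big)\le C\,\frac{p(N)^{-1/16}}{\sqrt{\alpha\beta}}.$$
If $P$ is not admissible, then there are $\delta>0$ and integers $N$ with $p(N)$ arbitrarily large for which the left side is at least $\delta$ for some $A,B$ with $\alpha,\beta\ge\delta$.
\end{main}

\begin{rem}
Bourgain's expander $x(x+y)$ from \cite{BourgainMore} is not admissible. Modulo a prime $p$ it takes all but $o(p)$ values on any product of two dense sets, by a theorem of Shkredov \cite{Shk}. Thus condition (ii) describes an obstruction which need not be visible modulo primes.
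\end{rem}

The first half of Theorem \ref{thmA} is a case of the following equidistribution result.

\begin{main}\label{thmB}
Let $P$ be admissible. There is $p_0$, depending only on $P$, with the following property. Let $\cR$ be a product of $r\ge1$ finite commutative local rings whose residue fields have orders $q_1,\dots,q_r$ and characteristics at least $p_0$. Put
$$\eta=\max_i q_i^{-1/4}+\sum_i q_i^{-2}.$$
Then for all non-empty $A,B\subset\cR$ and all $S\subset\cR$,
$$\left|\frac{\#\{(a,b)\in A\times B\mid P(a,b)\in S\}}{|A||B|}-\nu_\cR(S)\right|\le C\,\frac{\eta^{1/4}}{\sqrt{\alpha\beta}}.$$
\end{main}

We outline the proof. As in \cite{BT,Tao}, the Cauchy--Schwarz inequality removes $A$ and $B$ and leaves the four values
\begin{equation}\label{eq:ttau}
t=P(x,y),\qquad \tau=\big(P(x',y),\,P(x,y'),\,P(x',y')\big).
\end{equation}
We aim to show that functions of $t$ are almost uncorrelated with functions of $\tau$ in the $L^2$ sense. Bounds of this kind pass to products without loss, a principle due to Witsenhausen \cite{Wit}. However, an $L^2$ bound must hold for functions supported on very small sets. In particular we cannot discard a hypersurface of $\Af^4$, as one does over a single field: it has density about $1/p$, and $\sum 1/p$ diverges.

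The geometric fact which resolves this is that, for admissible $P$, \emph{every} irreducible hypersurface of $\Af^4$ is mapped dominantly by $t$ or by $\tau$. It is used twice. It controls the contribution of each hypersurface in $L^2$. Through the purity of the branch locus, it also gives the irreducibility statement needed for a Lang--Weil argument of the kind that Tao uses for his algebraic regularity lemma. What is left has codimension two, and its densities are summable over $p$.

We turn to the second half of Problem \ref{prob}. For $f,g:\ZZ/N\ZZ\to\CC$ and $a$ in the support of $\nu_N$, let $u_{f,g}(a)$ be the average of $f(x)g(y)$ over the solutions of $P(x,y)=a$. Equivalently,
\begin{equation}\label{eq:u}
\frac1{N^2}\sum_{x,y\in\ZZ/N\ZZ}f(x)g(y)h(P(x,y))=\int u_{f,g}\,h\,d\nu_N
\end{equation}
for every function $h$. For $f=\one_A$ and $g=\one_B$, the support of $u_{f,g}$ is $P(A,B)$.

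\begin{main}\label{thmC}
Let $P$ be admissible and put $c=2^{-20}$. Let $N\ge1$ and $L\ge1$, and let $f,g:\ZZ/N\ZZ\to\CC$ be bounded by $1$. Let $u'$ be the orthogonal projection of $u_{f,g}$, in $L^2(\nu_N)$, onto the span of the functions which are periodic modulo some divisor $\ell\le L$ of $N$. Then
$$\int|u_{f,g}-u'|^2\,d\nu_N\le C\,L^{-c/d}.$$
\end{main}

This is an arithmetic counterpart of Christ's inequality \cite{Christ}, and it holds for all moduli with one constant. By \eqref{eq:u}, the function $u'$ depends only on the averages of $f$ and $g$ over residue classes to moduli at most $L$. The additional input is an estimate at high prime powers, valid for every prime. It comes from Hensel's lemma and a bound for the measure of the set where the Jacobian of $(t,\tau)$ is small. We have not optimized $c$, but $c/d$ cannot be replaced by anything larger than $8/d$ (Remark \ref{rem:sharp}). We make no claim that the exponent $1/16$ in Theorem \ref{thmA} is optimal.

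Theorem \ref{thmB} is proved in Section \ref{sec:large} and Theorem \ref{thmC} in Section \ref{sec:small}. Section \ref{sec:exp} completes the proof of Theorem \ref{thmA} and describes $P(A,B)$ for arbitrary $N$ (Theorem \ref{thmD}).

\section{Preliminaries}\label{sec:prelim}

We write $k=\overline\QQ$, and $\EE$ denotes the average over a finite set.

\subsection{The four-point form}
We regard $t$ and $\tau$ in \eqref{eq:ttau} as morphisms from $\Af^4$, with coordinates $\xi=(x,y,x',y')$, to $\Af^1$ and $\Af^3$. Let $\Phi=(t,\tau):\Af^4\to\Af^4$, and let $J\in\ZZ[\xi]$ be its Jacobian determinant. Each variable occurs in only two components of $\Phi$, so $J$ has degree at most $2d$ in each variable.

Let $\cR$ be a finite commutative ring and let $\xi$ be uniformly distributed in $\cR^4$. The law of $t$ is $\nu_\cR$. We denote the law of $\tau$ by $\nu'_\cR$. For functions $h$ and $G$ on the supports of these measures, we set
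$$\fB_\cR(h,G)=\EE\,h(t)G(\tau).$$
The norms $\|h\|_2$ and $\|G\|_2$ refer to $\nu_\cR$ and $\nu'_\cR$. If $\cR=\prod_i\cR_i$, both measures are product measures and $\fB_\cR=\bigotimes_i\fB_{\cR_i}$. We write $\fB_N$ for $\fB_{\ZZ/N\ZZ}$.

The operator norm of the kernel $h(P(x,y))$ is at most its Schatten $4$-norm. Hence, for all $f,g:\cR\to\CC$,
\begin{equation}\label{eq:CS}
\big|\EE\, f(x)g(y)h(P(x,y))\big|^4\le\big(\EE|f|^2\big)^2\big(\EE|g|^2\big)^2\,\fB_\cR(h,G_h),
\end{equation}
where $G_h(a_1,a_2,a_3)=\overline{h(a_1)}\,\overline{h(a_2)}\,h(a_3)$. Note that $\|G_h\|_\infty\le\|h\|_\infty^3$.

\subsection{Norms of bilinear forms}
Let $\fB(h,G)=\sum_{s,s'}b(s,s')h(s)G(s')$ be a bilinear form on the functions on two finite sets. Put $\|\fB\|_1=\sum|b(s,s')|$. Let $\|\fB\|_*$ be the infimum of the numbers $\gamma$ for which there are probability measures $\mu,\mu'$ on the two sets such that
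$$|\fB(h,G)|\le\gamma\,\|h\|_{L^2(\mu)}\|G\|_{L^2(\mu')}\qquad\text{for all }h,G.$$
This is the factorization norm which appears in Grothendieck's theorem \cite{Pisier}. Its behaviour under tensor products has been used for direct product theorems, for example in \cite{LSS}. For an operator $T$ on functions of the first variable, $\fB\circ T$ denotes the form $(h,G)\mapsto\fB(Th,G)$.

\begin{lem}\label{lem:norm}
The following inequalities hold.
\begin{itemize}
\item[(a)] $|\fB(h,G)|\le\|\fB\|_*\|h\|_\infty\|G\|_\infty$ and $\|\fB\|_*\le\|\fB\|_1$.
\item[(b)] $\|\fB_1+\fB_2\|_*\le\|\fB_1\|_*+\|\fB_2\|_*$ and $\|\fB_1\otimes\fB_2\|_*\le\|\fB_1\|_*\|\fB_2\|_*$ for any two forms $\fB_1,\fB_2$.
\item[(c)] $\|\fB\circ T\|_1\le\|T\|_{\infty\to\infty}\|\fB\|_1$, and similarly in the second variable.
\end{itemize}
\end{lem}

\begin{proof}
The first inequality in (a) is clear. For the second, let $\mu,\mu'$ be the marginals of $|b|/\|\fB\|_1$ and apply Cauchy--Schwarz.

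For (b), suppose that $\gamma_i,\mu_i,\mu_i'$ work for $\fB_i$. By Cauchy--Schwarz, $\gamma_1+\gamma_2$ works for the sum, with $\mu=(\gamma_1\mu_1+\gamma_2\mu_2)/(\gamma_1+\gamma_2)$ and the analogous $\mu'$. The norm of a tensor product of operators between Hilbert spaces is the product of their norms. So $\gamma_1\gamma_2$ works for the tensor product, with the product measures.

Part (c) holds because $\|T\|_{\infty\to\infty}$ is the largest absolute row sum of the matrix of $T$.
\end{proof}

\subsection{Results from algebraic geometry}
We use the following standard facts. Irreducible schemes are non-empty by convention.

\begin{itemize}
\item[(F1)] Let $k_0$ be a field of characteristic zero and let $P\in k_0[x,y]$ be non-constant. The algebraic closure of $k_0(P)$ in $k_0(x,y)$ equals $k_0(P_0)$ for a polynomial $P_0$ \cite[Chapter 1, Theorems 3 and 4]{Schinzel}. Every polynomial in $k_0(P_0)$ lies in $k_0[P_0]$, since $P_0$ takes every value over $\overline{k_0}$. We call $P$ \emph{non-composite} if $k(P)$ is algebraically closed in $k(x,y)$. For $k_0=\QQ$, the extension $\QQ(x,y)/\QQ(P_0)$ is regular, so $P_0$ is non-composite.

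\item[(F2)] For a morphism of finite type between Noetherian schemes, the points of the base with geometrically irreducible fibre form a constructible set \cite[Th\'eor\`eme 9.7.7]{EGA}. A dominant morphism of integral varieties in characteristic zero has geometrically irreducible generic fibre if and only if the function field of the target is algebraically closed in that of the source.

\item[(F3)] A finite extension of $k(\Af^n)$ which is unramified along every prime divisor of $\Af^n_k$ is trivial. This follows from the purity of the branch locus \cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA} and the simple connectedness of affine space in characteristic zero.

\item[(F4)] A variety of dimension $n$ over $\FF_q$ has $O(q^n)$ rational points, and it has $q^n+O(q^{n-1/2})$ rational points if it is geometrically irreducible \cite{LW}. The constants are uniform for subvarieties of bounded degree in a fixed affine space, and for the fibres of a fixed morphism of schemes of finite type over $\ZZ$.

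\item[(F5)] Let $\cR$ be a finite local ring with residue field $\FF$, and let $\varphi:\Af^4\to\Af^e$ be a polynomial map over $\ZZ$. Suppose that $d\varphi$ has rank $e$ at $\xi\in\FF^4$. Then $\varphi$ sends the uniform measure on the residue class of $\xi$ in $\cR^4$ to the uniform measure on the residue class of $\varphi(\xi)$ in $\cR^e$. Indeed, after adjoining $4-e$ suitable coordinates, $\varphi$ becomes a bijection between residue classes by Hensel's lemma.
\end{itemize}

\section{Uniform bounds when the residue characteristics are large}\label{sec:large}

In this section $P$ is admissible. In particular, its partial derivatives $P_x$ and $P_y$ are non-zero.

\begin{lem}\label{lem:web}
There are no non-zero $a\in k(x)$ and $b\in k(y)$ such that $P_x/P_y=a(x)/b(y)$.
\end{lem}

\begin{proof}
Suppose that there are. If $a$ has a pole at $x_0\in k$, then $x-x_0$ divides $P_y$. So $P$ is constant on the line $x=x_0$, which is excluded. Thus $a$ is a polynomial, and by symmetry so is $b$.

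Let $F=F_1(x)+F_2(y)$ with $F_1'=a$ and $F_2'=b$. Then $dP\wedge dF=0$, so $F$ is algebraic over $k(P)$. By (F1) we have $P=H(P_0)$ and $F=H_1(P_0)$ for polynomials $H,H_1,P_0$. The polynomial $H_1'(P_0)$ divides both $a(x)$ and $b(y)$, so it is constant. Hence $H_1$ is linear and $P$ is a polynomial in $F$. This contradicts condition (i).
\end{proof}

\begin{lem}\label{lem:div}
Let $D\subset\Af^4_k$ be an irreducible hypersurface. Then at least one of the maps $t:D\to\Af^1$ and $\tau:D\to\Af^3$ is dominant. Moreover, $J\ne0$.
\end{lem}

\begin{proof}
Suppose that $t$ is constant on $D$. Then $D=\Gamma\times\Af^2$, where $\Gamma$ is an irreducible component of a fibre of $P$. By condition (ii), neither $x$ nor $y$ is constant on $\Gamma$. So a general point $(x,y)$ of $\Gamma$ is smooth and has a tangent vector $(\dot x,\dot y)$ with $\dot x\dot y\ne0$. At such a general point, the four one-variable polynomials $P_x(\cdot,y)$, $P_y(\cdot,y)$, $P_x(x,\cdot)$, $P_y(x,\cdot)$ are also non-zero.

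Fix such a point. The Jacobian matrix of $\tau|_D$ at $(x,y,x',y')$ is
$$\begin{pmatrix}\dot y\,P_y(x',y)&P_x(x',y)&0\\ \dot x\,P_x(x,y')&0&P_y(x,y')\\ 0&P_x(x',y')&P_y(x',y')\end{pmatrix}.$$
If its determinant vanished for all $x',y'$, we would have
$$\frac{P_x(x',y')}{P_y(x',y')}=-\frac{\dot x}{\dot y}\cdot\frac{P_x(x',y)}{P_y(x',y)}\cdot\frac{P_x(x,y')}{P_y(x,y')}.$$
The right side is a function of $x'$ times a function of $y'$, which contradicts Lemma \ref{lem:web}. Hence $\tau|_D$ is generically \'etale, and so dominant.

Now take for $D$ a component of a fibre of $t$ along which $dt$ does not vanish. At a general point of $D$, the map $d\tau$ is injective on $\ker dt$. Therefore $J\neq0$.
\end{proof}

\begin{lem}\label{lem:field}
Suppose that $P$ is non-composite, and put $K=k(\xi)$. Let $F'$ be a finite extension of $k(\tau)$ inside an algebraic closure of $K$. Then $k(t)$ is algebraically closed in $KF'$.
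\end{lem}

\begin{proof}
Let $E'\subset KF'$ be a finite extension of $k(t)$, and let $D$ be a prime divisor of $\Af^4_k$. By Lemma \ref{lem:div}, the valuation of $D$ is trivial on $k(t)$ or on $k(\tau)$.

In the first case, the minimal polynomial of a generator of $E'/k(t)$ has coefficients in the local ring of $D$, and its discriminant is a unit there. So $KE'/K$ is unramified along $D$. In the second case the same argument shows that $KF'/K$ is unramified along $D$, and hence so is the subextension $KE'/K$.

By (F3) we get $E'\subset K$. The field $k(t)$ is algebraically closed in $k(x,y)$, which is algebraically closed in $K$. Hence $E'=k(t)$.
\end{proof}

\begin{lem}\label{lem:irr}
Suppose that $P$ is non-composite. There exist a dense open set $U\subset\Af^4_\QQ$ on which $\Phi$ is \'etale, and a factorization
$$\tau|_U:\ U\xrightarrow{\ \pi\ }Z\xrightarrow{\ \rho\ }\Af^3_\QQ$$
with $\rho$ \'etale, such that the generic fibre of
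\begin{equation}\label{eq:Y}
U\times_ZU\to\Af^2,\qquad(\xi,\xi')\mapsto(t(\xi),t(\xi'))
\end{equation}
is geometrically irreducible. Every non-empty fibre of \eqref{eq:Y} has dimension $3$.
\end{lem}

\begin{proof}
Choose a variety $Z$, \'etale over $\Af^3_\QQ$, whose function field is the algebraic closure of $\QQ(\tau)$ in $\QQ(\xi)$. It is geometrically irreducible. Let $U$ be a dense open set on which $J$ is invertible and the rational map $\pi$ to $Z$ is defined. Then $(t,\pi):U\to\Af^1\times Z$ is \'etale. So $\pi$ is smooth, and its generic fibre is geometrically irreducible by (F2). Each fibre $U_a=U\cap t^{-1}(a)$ is \'etale over $Z$. The same is then true of the fibre $U_a\times_ZU_{a'}$ of \eqref{eq:Y}, which proves the last assertion.

We now work over $k$. By (F2), $U_{a'}$ is irreducible for all but finitely many $a'\in k$. Fix such an $a'$ and let $F'$ be the function field of $U_{a'}$. The scheme $U\times_ZU_{a'}$ is smooth over $U_{a'}$ with irreducible generic fibre. It is therefore integral, and its function field is $KF'$. By Lemma \ref{lem:field} and (F2), its fibres $U_a\times_ZU_{a'}$ under $t$ are irreducible for all but finitely many $a\in k$.

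Thus the points of $\Af^2$ over which the fibre of \eqref{eq:Y} is geometrically irreducible form a dense set. This set is constructible, so it contains the generic point.
\end{proof}

The next proposition is the main local estimate.

\begin{prop}\label{prop:local}
There is $p_0$, depending only on $P$, with the following property. Let $\cR$ be a finite local ring whose residue field has order $q$ and characteristic at least $p_0$. Then there is a set $\Omega\subset\cR^4$ of density at most $Cq^{-2}$ such that
$$\big|\EE\,h(t)G(\tau)\one_{\xi\notin\Omega}\big|\le Cq^{-1/4}\|h\|_2\|G\|_2$$
for all $G$ and all $h$ with $\EE\,h(t)=0$.
\end{prop}

\begin{proof}
By (F1) we can write $P=H(P_0)$ with $P_0\in\ZZ[x,y]$ non-composite and $H\in\QQ[T]$. The polynomial $P_0$ is admissible. If $p_0$ is large, the denominators of $H$ are invertible in $\cR$. Then $h(t)$ and $G(\tau)$ are functions of the corresponding variables for $P_0$. So we may assume that $P$ is non-composite.

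Let $\FF$ be the residue field. Normalize $\|h\|_2=\|G\|_2=1$, and extend $h$ and $G$ by zero. For a function $F$ on $\cR^e$ and $b\in\FF^e$, let $\langle F\rangle_b$ be the average of $F$ over the residue class of $b$.

\smallskip\noindent\emph{Step 1: comparison of norms.}
Let $(\varphi,e)$ be $(t,1)$ or $(\tau,3)$. Call $\xi\in\FF^4$ smooth for $\varphi$ if $d\varphi$ has rank $e$ at $\xi$. Let $\Sigma_\varphi\subset\FF^e$ be the image of the set of smooth points.

Let $\xi$ be smooth and $b=\varphi(\xi)$. Exactly one geometric component of $\varphi^{-1}(b)$ passes through $\xi$, so this component is defined over $\FF$. It has dimension $4-e$ and bounded degree, and some $e\times e$ minor of $d\varphi$ does not vanish identically on it. By (F4), it contains at least $q^{4-e}/2$ rational points which are smooth for $\varphi$, provided $p_0$ is large. By (F5), every function $F$ on $\cR^e$ therefore satisfies
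\begin{equation}\label{eq:compare}
\sum_{b\in\Sigma_\varphi}\langle|F|^2\rangle_b\le2q^e\,\EE|F(\varphi)|^2.
\end{equation}

\smallskip\noindent\emph{Step 2: the boundary of $U$.}
Take $U,Z,\pi,\rho$ from Lemma \ref{lem:irr}. Let $D_1,\dots,D_s$ be the three-dimensional irreducible components of $\Af^4_\QQ\setminus U$. By Lemma \ref{lem:div} and generic smoothness, for each $i$ there are $\varphi_i\in\{t,\tau\}$ and a dense open set $D_i^\circ\subset D_i$ such that $\varphi_i|_{D_i^\circ}$ is a smooth morphism. The complement of $U\cup\bigcup_iD_i^\circ$ has dimension at most $2$. These objects and properties spread out over $\ZZ[1/n_0]$ for some $n_0$, and we take $p_0>n_0$.

Let $\Omega$ be the set of $\xi\in\cR^4$ whose reduction $\bar\xi$ lies outside $U\cup\bigcup_iD_i^\circ$. Its density is at most $Cq^{-2}$.

Fix $i$, and let $\Af^e$ be the target of $\varphi_i$. All points of $D_i^\circ(\FF)$ are smooth for $\varphi_i$, and each fibre of $\varphi_i$ contains at most $Cq^{3-e}$ of them. By (F5) and \eqref{eq:compare},
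$$\EE|F(\varphi_i)|^2\one_{\bar\xi\in D_i^\circ}\le Cq^{-4}q^{3-e}\sum_{b\in\Sigma_{\varphi_i}}\langle|F|^2\rangle_b\le Cq^{-1}\,\EE|F(\varphi_i)|^2.$$
Apply this with $F=h$ or $F=G$, according as $\varphi_i=t$ or $\varphi_i=\tau$. Cauchy--Schwarz then gives
$$\EE|h(t)G(\tau)|\one_{\bar\xi\in D_i^\circ}\le Cq^{-1/2}.$$
It remains to bound $I=\EE\,h(t)G(\tau)\one_{\bar\xi\in U}$.

\smallskip\noindent\emph{Step 3: the mean of $h$.}
For $a\in\FF$, put $w(a)=\langle h\rangle_a$ if $a\in t(U(\FF))$, and $w(a)=0$ otherwise. By \eqref{eq:compare}, $\sum_a|w(a)|^2\le2q$. By (F5),
$$0=\EE\,h(t)=q^{-4}\sum_a|U_a(\FF)|\,w(a)+\EE\,h(t)\one_{\bar\xi\notin U}.$$
The last term is $O(q^{-1/2})$ by Cauchy--Schwarz. By (F2) and (F4), $|U_a(\FF)|=q^3+O(q^{5/2})$ for all but $O(1)$ values of $a$, and $|U_a(\FF)|=O(q^3)$ for all $a$. So $\sum_a\big||U_a(\FF)|-q^3\big|^2\le Cq^6$. Another application of Cauchy--Schwarz gives
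\begin{equation}\label{eq:mean}
\Big|\sum_aw(a)\Big|\le Cq^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 4: the main term.}
Since $\Phi$ is \'etale on $U$, (F5) gives
$$I=q^{-4}\sum_{z\in\pi(U(\FF))}\langle G\rangle_{\rho(z)}\sum_{\xi\in U(\FF),\ \pi(\xi)=z}w(t(\xi)).$$
The fibres of $\rho$ have bounded size, so $\sum_z|\langle G\rangle_{\rho(z)}|^2\le Cq^3$ by \eqref{eq:compare}. By Cauchy--Schwarz in $z$,
$$|I|^2\le Cq^{-5}\sum_{a,a'\in\FF}n(a,a')\,w(a)\overline{w(a')},$$
where $n(a,a')$ is the number of $\FF$-points in the fibre of \eqref{eq:Y} over $(a,a')$.

By Lemma \ref{lem:irr}, (F2) and (F4), and for $p_0$ large, we have $n(a,a')=q^3+O(q^{5/2})$ for all but $O(q)$ pairs. For all pairs we have $n(a,a')=O(q^3)$. Hence $\sum_{a,a'}|n(a,a')-q^3|^2\le Cq^7$. Using \eqref{eq:mean}, we conclude that
$$|I|^2\le Cq^{-5}\Big(q^3\Big|\sum_aw(a)\Big|^2+q^{7/2}\sum_a|w(a)|^2\Big)\le Cq^{-1/2}.\qedhere$$
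\end{proof}

We write $h_0=h-\EE\,h(t)$ and $G_0=G-\EE\,G(\tau)$.

\begin{cor}\label{cor:split}
For $\cR$ as in Proposition \ref{prop:local}, there is a decomposition $\fB_\cR=\fB'+\fB''$ such that $\|\fB''\|_1\le Cq^{-2}$ and
\begin{equation}\label{eq:block}
\big|\fB'(h,G)-\EE\,h(t)\cdot\EE\,G(\tau)\big|\le Cq^{-1/4}\|h_0\|_2\|G_0\|_2\qquad\text{for all }h,G.
\end{equation}
\end{cor}

\begin{proof}
We have $\fB_\cR(h,G)=\EE\,h(t)\cdot\EE\,G(\tau)+\EE\,h_0(t)G_0(\tau)$. Put $\fB''(h,G)=\EE\,h_0(t)G_0(\tau)\one_{\xi\in\Omega}$. By Lemma \ref{lem:norm}(c), $\|\fB''\|_1$ is at most four times the density of $\Omega$. Proposition \ref{prop:local} gives \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $\eta\le1$. Let $\fB_i'+\fB_i''$ be the decomposition of Corollary \ref{cor:split} for the $i$-th local factor. Let $\lambda_i=Cq_i^{-1/4}$ be the constant in \eqref{eq:block}. After enlarging $p_0$ we have $\lambda_i\le1$, and so $\|\fB_i'\|_*\le1$. Expanding the tensor product and using Lemma \ref{lem:norm}, we get
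\begin{equation}\label{eq:error}
\Big\|\fB_\cR-\bigotimes_i\fB_i'\Big\|_*\le\prod_i(1+Cq_i^{-2})-1\le C\eta.
\end{equation}

In each local factor, split both $L^2$ spaces into the constants and the functions of mean zero. This gives orthogonal decompositions
$$L^2(\nu_\cR)=\bigoplus_I V_I,\qquad L^2(\nu'_\cR)=\bigoplus_IV_I',$$
where $I\subset\{1,\dots,r\}$ records the factors in which the functions of mean zero are chosen. By \eqref{eq:block}, the form $\bigotimes_i\fB_i'$ vanishes on $V_I\times V'_{I'}$ for $I\ne I'$. On $V_I\times V_I'$ it has norm at most $\prod_{i\in I}\lambda_i$.

If $h$ has mean zero, its component in $V_\emptyset$ vanishes. Together with \eqref{eq:error}, this gives
$$|\fB_\cR(h,G)|\le\max_i\lambda_i\,\|h\|_2\|G\|_2+C\eta\|h\|_\infty\|G\|_\infty\le C\eta\|h\|_\infty\|G\|_\infty.$$
Now apply \eqref{eq:CS} with $f=\one_A$, $g=\one_B$ and $h=\one_S-\nu_\cR(S)$. We obtain
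$$\big|\EE\,\one_A(x)\one_B(y)h(P(x,y))\big|\le C\eta^{1/4}\sqrt{\alpha\beta}.$$
Dividing by $\alpha\beta$ proves the theorem.
\end{proof}

\section{High prime powers, small primes and the smoothing inequality}\label{sec:small}

We keep the assumption that $P$ is admissible. For $\ell\mid N$, let $\sE_\ell$ be the conditional expectation on $L^2(\nu_N)$ with respect to the residue class modulo $\ell$. For $N=p^M$, put $\Pi_1=\sE_1$ and $\Pi_{p^m}=\sE_{p^m}-\sE_{p^{m-1}}$ for $1\le m\le M$. For general $N$ and a divisor $\ell=\prod_{p\mid N}p^{m_p}$, put $\Pi_\ell=\bigotimes_{p\mid N}\Pi_{p^{m_p}}$.

The $\Pi_\ell$ are mutually orthogonal projections with sum $1$, and they commute with complex conjugation. They refine the decomposition of Efron and Stein \cite{ES}. Since $\sE_\ell=\sum_{\ell'\mid\ell}\Pi_{\ell'}$, Theorem \ref{thmC} is the statement that
\begin{equation}\label{eq:tail}
\sum_{\ell\mid N,\ \ell>L}\|\Pi_\ell u_{f,g}\|_2^2\le CL^{-c/d}.
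\end{equation}

We start with a standard sublevel estimate. Let $|\cdot|_p$ be the $p$-adic absolute value. For a polynomial $F$, let $\|F\|_p$ be the largest $p$-adic absolute value of a coefficient.

\begin{lem}\label{lem:sub}
Let $F\in\ZZ_p[X_1,\dots,X_4]$ be non-zero, of degree at most $D\geq1$ in each variable. For every $\varepsilon>0$, the set of $\xi\in\ZZ_p^4$ with $|F(\xi)|_p\le\varepsilon^4\|F\|_p$ has Haar measure at most $4D\varepsilon^{1/D}$.
\end{lem}

\begin{proof}
We may assume that $\varepsilon<1$. Let $F_1$ be a polynomial in one variable of degree at most $D$, with $\|F_1\|_p=1$. By Gauss's lemma, $F_1=\prod_{i=1}^D(a_iX-b_i)$ over $\overline\QQ_p$, with $\max(|a_i|_p,|b_i|_p)=1$. If $x\in\ZZ_p$ and $|F_1(x)|_p\le\varepsilon$, then $|a_ix-b_i|_p\le\varepsilon^{1/D}$ for some $i$, which forces $|a_i|_p=1$. So these $x$ form a set of measure at most $D\varepsilon^{1/D}$.

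Now substitute values for the variables of $F$ one at a time. At each step, regard the current polynomial as a polynomial in the later variables, and apply the one-variable bound to a coefficient of largest norm. Outside a set of values of measure at most $D\varepsilon^{1/D}$, the new norm exceeds $\varepsilon$ times the old one. The lemma follows from Fubini's theorem.
\end{proof}

\begin{prop}\label{prop:high}
For every prime $p$ and all integers $1\le n\le M$,
$$\|\fB_{p^M}\circ(1-\sE_{p^n})\|_1\le Cp^{-n/(16d)}.$$
\end{prop}

\begin{proof}
Put $j=\lceil n/2\rceil$, and let $\delta$ be the measure of the set of $\xi\in\ZZ_p^4$ with $p^j\mid J(\xi)$. By Lemma \ref{lem:div}, $J$ is a fixed non-zero polynomial over $\ZZ$. So $\|J\|_p\ge1/C$ for all $p$. Lemma \ref{lem:sub} with $D=2d$ gives
$$\delta\le Cp^{-j/(8d)}\le Cp^{-n/(16d)}.$$

The complement of this set is a union of balls $\xi+p^j\ZZ_p^4$. Take one of them and put $\Lambda=d\Phi(\xi)$. The matrix $p^{j-1}\Lambda^{-1}$ has entries in $\ZZ_p$. So Taylor's formula gives
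$$\Phi(\xi+p^j\zeta)=\Phi(\xi)+p^j\Lambda\big(\zeta+p\,\Psi(\zeta)\big),$$
where $\Psi$ is a polynomial map over $\ZZ_p$. The map $\zeta\mapsto\zeta+p\Psi(\zeta)$ is a bijective isometry of $\ZZ_p^4$. Hence $\Phi$ sends the uniform measure on the ball to the uniform measure on a coset of $p^j\Lambda\ZZ_p^4$. This lattice contains $p^{2j-1}\ZZ_p^4$, and so it contains $p^n\ZZ_p^4$.

Let $\mu$ be the law of $(t,\tau)$ on $(\ZZ/p^M\ZZ)^4$. It is the matrix of $\fB_{p^M}$, and its first marginal is $\nu=\nu_{p^M}$. We have shown that $\mu$ is the sum of a measure invariant under translation by multiples of $p^n$ and a positive measure of mass $\delta$.

Let $\mathsf U$ be the operation on measures which resamples the first coordinate uniformly in its class modulo $p^n$. Let $\mathsf V$ resample it according to $\nu$ conditioned on that class. Then $\|\mu-\mathsf U\mu\|_1\le2\delta$. Passing to first marginals gives $\|\nu-\mathsf U\nu\|_1\le2\delta$. Moreover, summing over the classes $\Gamma$ modulo $p^n$ with $\nu(\Gamma)>0$,
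$$\|\mathsf V\mu-\mathsf U\mu\|_1=\sum_\Gamma\nu(\Gamma)\sum_{a\in\Gamma}\Big|\frac{\nu(a)}{\nu(\Gamma)}-\frac1{|\Gamma|}\Big|=\|\nu-\mathsf U\nu\|_1.$$
Thus $\|\mu-\mathsf V\mu\|_1\le4\delta$. Finally, $\mu-\mathsf V\mu$ is the matrix of $\fB_{p^M}\circ(1-\sE_{p^n})$.
\end{proof}

We now combine this with Corollary \ref{cor:split}. For real $s$, put
$$W^s=\sum_{\ell\mid N}\ell^s\,\Pi_\ell.$$
This operator is the tensor product of the corresponding operators for the prime powers exactly dividing $N$. Put $m_0=128d$ and $\theta=1/(8m_0)=2^{-10}/d$.

\begin{prop}\label{prop:weight}
For all $N\ge1$ we have $\|\fB_N\circ W^\theta\|_*\le C$.
\end{prop}

\begin{proof}
First let $N=p^M$. Write $W^\theta=W_{\rm lo}+W_{\rm hi}$, where $W_{\rm lo}$ contains the terms $p^{\theta m}\Pi_{p^m}$ with $m\le m_0$, and $W_{\rm hi}$ contains the others.

For $2\le m\le M$ we have $\Pi_{p^m}=(1-\sE_{p^{m-1}})-(1-\sE_{p^m})$. So Proposition \ref{prop:high} gives $\|\fB_N\circ\Pi_{p^m}\|_1\le Cp^{-m/(32d)}$. Since $\theta\le1/(64d)$,
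$$\|\fB_N\circ W_{\rm hi}\|_1\le C\sum_{m>m_0}p^{-m/(64d)}\le Cp^{-2}.$$

The operator $W_{\rm lo}$ fixes the constants and preserves the functions of mean zero. It satisfies
$$\|W_{\rm lo}\|_{2\to2}\le p^{1/8},\qquad \|W_{\rm lo}\|_{\infty\to\infty}\le(2m_0+1)p^{1/8}.$$
Since $\|\fB_N\|_1=1$, it follows that $\|\fB_N\circ W^\theta\|_*\le Cp^{1/8}$ for every $p$ and $M$.

For large $p$ we use the decomposition $\fB_N=\fB'+\fB''$ of Corollary \ref{cor:split}. The form $\fB'\circ W_{\rm lo}$ satisfies \eqref{eq:block} with $Cp^{-1/8}$ in place of $Cp^{-1/4}$. So $\|\fB'\circ W_{\rm lo}\|_*\le1$ once $p$ is large enough. Also $\|\fB''\circ W_{\rm lo}\|_1\le Cp^{1/8-2}$. Hence, for all $p$ larger than a constant depending only on $P$, and for all $M$,
$$\|\fB_{p^M}\circ W^\theta\|_*\le1+Cp^{-15/8}.$$

The product of these bounds over all primes converges. So the result for general $N$ follows from Lemma \ref{lem:norm}(b).
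\end{proof}

\begin{cor}\label{cor:sob}
For all $N$, all $f,g$ bounded by $1$, and all $h$,
$$\Big|\int u_{f,g}\,h\,d\nu_N\Big|^4\le C\,\|W^{-\theta/2}h\|_2\,\|h\|_\infty^3.$$
\end{cor}

\begin{proof}
Given $G$, let $v$ be the conditional expectation of $G(\tau)$ with respect to $t$. Then $\fB_N(h,G)=\int hv\,d\nu_N$ for all $h$, and $\|v\|_\infty\le\|G\|_\infty$. By Proposition \ref{prop:weight} and Lemma \ref{lem:norm}(a),
$$\|W^{\theta/2}v\|_2^2=\fB_N(W^\theta\bar v,G)\le C\|G\|_\infty^2.$$
Hence $|\fB_N(h,G)|\le C\|W^{-\theta/2}h\|_2\|G\|_\infty$. Take $G=G_h$ and use \eqref{eq:u} and \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $u=u_{f,g}$, so that $\|u\|_\infty\le1$. Let $\Delta$ be the left side of \eqref{eq:tail}, and put
$$n=\Big\lfloor\frac{\theta\log L}{256}\Big\rfloor.$$
If $n=0$, then $L$ is bounded and there is nothing to prove. So assume that $n\ge1$, and put $s=1/\log L$.

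The projection of $u$ onto the conductors $\ell>L$ need not be bounded, so we use a smoother cut-off. For a prime power $p^M$ we have
$$W^{-s}=\sum_{m=0}^{M-1}\big(p^{-sm}-p^{-s(m+1)}\big)\sE_{p^m}+p^{-sM}\sE_{p^M}.$$
So, for every $N$, the operator $W^{-s}$ is a convex combination of conditional expectations. Therefore the function $h=(1-W^{-s})^n\bar u$ satisfies $\|h\|_\infty\le2^n$.

For $\ell>L$ we have $1-\ell^{-s}\ge1-e^{-1}>1/2$. Hence
$$\int uh\,d\nu_N=\sum_{\ell\mid N}(1-\ell^{-s})^n\|\Pi_\ell u\|_2^2\ge2^{-n}\Delta.$$
On the other hand, $1-\ell^{-s}\le s\log\ell$ and $\|u\|_2\le1$, so
$$\|W^{-\theta/2}h\|_2\le\sup_{z\ge0}\,(sz)^ne^{-\theta z/2}=\Big(\frac{2sn}{e\theta}\Big)^n.$$
Corollary \ref{cor:sob} now gives
$$\Delta^4\le C\,2^{7n}\Big(\frac{2sn}{e\theta}\Big)^n=C\Big(\frac{256\,n}{e\,\theta\log L}\Big)^n\le Ce^{-n}.$$
Thus $\Delta\le CL^{-\theta/1024}$, which is \eqref{eq:tail}.
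\end{proof}

\section{Expansion modulo arbitrary integers}\label{sec:exp}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $P$ be admissible. If $p(N)<p_0$, the bound is trivial for large $C$. Otherwise apply Theorem \ref{thmB} to $\cR=\ZZ/N\ZZ$, with $S$ the complement of $P(A,B)$. The bound follows, since
$$\eta\le p(N)^{-1/4}+\sum_{p\ge p(N)}p^{-2}\le3\,p(N)^{-1/4}.$$

Now let $P$ be non-admissible. For large $p$ the reduction of $P$ is non-constant, so $\nu_p(\{a\})\le d/p$ for all $a\in\FF_p$.

Suppose first that condition (ii) fails, say $P$ is constant on the line $x=x_0$. For every large prime $p$ which splits completely in $\QQ(x_0)$, there are $x_p,t_p\in\FF_p$ such that $P(x_p,y)=t_p$ for all $y\in\FF_p$. By the Chebotarev density theorem, the sum of the reciprocals of these primes diverges. So there are products $N$ of distinct such primes, with $p(N)\ge2d$ arbitrarily large, for which $1\le\sum_{p\mid N}1/p\le2$. Take
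$$A=\{x\mid x\equiv x_p\bmod p\text{ for some }p\mid N\},\qquad B=\ZZ/N\ZZ.$$
Then $\alpha\ge1-e^{-1}$. Every element of $P(A,B)$ is congruent to $t_p$ modulo some $p\mid N$. So the complement of $P(A,B)$ has $\nu_N$-measure at least $\prod_{p\mid N}(1-d/p)\ge e^{-4d}$.

Suppose finally that (ii) holds and (i) fails. Then $P=H(F_1(x)+F_2(y))$ with $F_1,F_2$ non-constant. Let $N=p$ be a large prime which splits completely in the field generated by the coefficients of $H,F_1,F_2$. Reduce the identity modulo a prime above $p$. Let $I\subset\FF_p$ consist of the residues of the integers in $[1,p/(4d)]$, and put $A=F_1^{-1}(I)$ and $B=F_2^{-1}(I)$. By Weil's bound for exponential sums and Weyl's criterion, $\alpha$ and $\beta$ tend to $1/(4d)$ as $p\to\infty$. But $|P(A,B)|\le|I+I|\le p/(2d)$, so $\nu_p(P(A,B))\le1/2$.
\end{proof}

The next theorem shows that, for admissible $P$, congruence conditions to small moduli are the only obstruction to expansion.

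\begin{main}\label{thmD}
Let $P$ be admissible, let $N\ge1$, and let $A,B\subset\ZZ/N\ZZ$ be non-empty.
\begin{itemize}
\item[(a)] Let $L\ge1$ and $\delta\ge0$. Suppose that in every residue class modulo every divisor $\ell\le L$ of $N$, the relative densities of $A$ and $B$ differ from $\alpha$ and $\beta$ by at most $\delta$. Then
$$\nu_N\big((\ZZ/N\ZZ)\setminus P(A,B)\big)\le\frac{4L\delta^2+CL^{-c/d}}{(\alpha\beta)^2}.$$
\item[(b)] Let $0<\varepsilon<1$. There is a residue class $\Gamma$, modulo a divisor of $N$ bounded in terms of $P$, $\varepsilon$ and $\alpha\beta$ only, such that
$$\nu_N(\Gamma\cap P(A,B))\ge(1-\varepsilon)\nu_N(\Gamma)>0.$$
\end{itemize}
\end{main}

\begin{proof}
Let $u=u_{\one_A,\one_B}$. It has mean $\alpha\beta$ and vanishes outside $P(A,B)$.

(a) The measure to be estimated is at most
$$(\alpha\beta)^{-2}\|u-\alpha\beta\|_2^2=(\alpha\beta)^{-2}\sum_{\ell\mid N,\ \ell>1}\|\Pi_\ell u\|_2^2.$$
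Let $1<\ell\le L$ divide $N$. Each value of $\sE_\ell u$ is an average of products of a relative density of $A$ and a relative density of $B$, in classes modulo $\ell$. So $\|\Pi_\ell u\|_2\le\|\sE_\ell u-\alpha\beta\|_2\le2\delta$. The terms with $\ell>L$ are bounded by \eqref{eq:tail}.

(b) Choose an integer $L$ for which the right side of \eqref{eq:tail} is less than $\varepsilon(\alpha\beta)^2$, and put $\ell_0=\gcd(N,L!)$. Every divisor $\ell\le L$ of $N$ divides $\ell_0$. So $\|u-\sE_{\ell_0}u\|_2^2<\varepsilon(\alpha\beta)^2$.

Suppose that no class modulo $\ell_0$ has the required property. Then $u$ vanishes on a proportion greater than $\varepsilon$ of every class of positive measure. This gives $\|u-\sE_{\ell_0}u\|_2^2\ge\varepsilon\|\sE_{\ell_0}u\|_2^2\ge\varepsilon(\alpha\beta)^2$, a contradiction.
\end{proof}

\begin{rem}\label{rem:count}
If $P$ is non-composite, then for every $S\subset\ZZ/N\ZZ$,
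$$\Big|\nu_N(S)-\frac{|S|}N\Big|\le C\Big(\sum_{p\mid N}\frac1p\Big)^{1/2}.$$
Indeed, for large $p$ and all but $O(1)$ values $a\in\FF_p$, the fibre $P=a$ is smooth and geometrically irreducible. On the class of such an $a$, the density of $\nu_{p^M}$ with respect to the uniform measure is $1+O(p^{-1/2})$, by (F4) and (F5). The remaining classes have mass $O(1/p)$ for both measures. So the squared Hellinger distance between the two measures is $O(1/p)$. This is trivially true for small $p$ as well. The squared Hellinger distance is subadditive under products, and the Hellinger distance controls the total variation distance. This proves the claim.

In particular, for a non-composite admissible $P$, the bound of Theorem \ref{thmA} holds for the uniform measure whenever $\sum_{p\mid N}1/p\le p(N)^{-1/8}$. This includes all prime powers.
\end{rem}

\begin{rem}\label{rem:sharp}
Let $d\ge2$ and $P=x^d+x^{d-1}y+y^d$. Condition (ii) is clear. Condition (i) holds because $P_x/P_y$ vanishes along the line $dx+(d-1)y=0$, so it is not of the form $F_1'(x)/F_2'(y)$. Suppose that Theorem \ref{thmC} holds for this $P$ with an exponent $\sigma$ in place of $c/d$. We show that $\sigma\le8/d$.

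Fix a prime $p$, and let $v_j$ be the measure of the set of $(x,y)\in\ZZ_p^2$ with $p^j\mid P(x,y)$. By Lemma \ref{lem:sub}, $v_j$ decays exponentially in $j$. So $v_{2dn}\le v_{dn}/2$ for infinitely many powers $n$ of $2$. For such an $n$, take $N=p^{2dn}$ and $L=p^{dn}$. Let $f=g$ be the indicator function of the multiples of $p^{2n}$. Then $u_{f,g}$ is supported at $0$ and has integral $p^{-4n}$.

The function
$$h=\one_{\{0\}}-\frac{v_{2dn}}{v_{dn}}\,\one_{L\ZZ/N\ZZ}$$
is bounded by $1$ and is orthogonal to all functions of period $L$. Therefore
$$\tfrac12p^{-4n}\le\int u_{f,g}\,h\,d\nu_N\le Cp^{-\sigma dn/2}.$$
Letting $n\to\infty$ gives $\sigma\le8/d$.
\end{rem}

\end{document}
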